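# Position, shape and intensity of the Raman D band of graphene for defects of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Double-resonance theory treats a point defect in the Born approximation, which fails for vacancies and chemically bound adatoms. We sum the defect scattering to all orders on the honeycomb lattice. The leading term of the D-band amplitude, for phonon energy and electronic damping small compared with the laser energy $E_L$, is found in closed form with a bound on the remainder. The defect enters only through the sum of two exact backscattering amplitudes. The dispersion and the Stokes/anti-Stokes shift are independent of the defect unless it has a sharp level, which adds a component of twice the usual dispersion. For a point defect, the cross section has a sharp upper limit that does not grow with $E_L$. For a vacancy we obtain the intensity with no adjustable defect parameter.

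PACS numbers: 78.30.-j, 78.67.Wj, 63.22.Rc

## I. INTRODUCTION

Raman scattering is the usual way to detect disorder in graphite, graphene and other sp² carbons. A perfect sheet shows the G band near 1580 cm⁻¹ and the two-phonon D* (or 2D) band near 2700 cm⁻¹. Defects add the D band near 1350 cm⁻¹, whose strength is routinely converted into a defect density.

A theory of this band has to account for four observations. (i) Its frequency $\omega_D$ rises with $E_L$ by about 40 cm⁻¹/eV, almost regardless of the kind of disorder [1]. (ii) At $E_L=2.41$ eV the anti-Stokes frequency exceeds the Stokes frequency by 7 cm⁻¹ [2]. (iii) The intensity ratio $I_D/I_G$ falls rapidly with $E_L$. In nanographite the G cross section grows as $E_L^4$ while the D cross section stays constant [3]. (iv) The signal per defect depends on how the defects were made [4].

Sood, Gupta and Asher [1] assigned the band to an optic plus an acoustic phonon. They fitted (i) with two parameters and obtained 13 cm⁻¹ for (ii), but did not calculate an intensity. Later work has settled on the mechanism of Thomsen and Reich [5], in which one optic phonon and one elastic collision carry the charges between the valleys. Its resonance conditions explain (i) and (ii) [6,7]. Basko showed that resonant scattering is dominated by backscattering of the electron and the hole [8], and he calculated the D band of an edge from the reflected waves [9]. For point defects, Venezuela, Lazzeri and Mauri [10] evaluated all fourth-order processes numerically. They found that those involving both carriers dominate. The closest work to ours is that of Rodriguez-Nieva *et al.* [11]. For conical bands they obtained a two-peaked amplitude proportional to the difference of the electron and hole matrix elements of the defect potential. Their intensity, valid to logarithmic accuracy, is proportional to $E_L^2\ln(\omega_D/\gamma)$, where $\gamma$ is the electronic damping.

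The amplitudes of Refs. [10,11] are of first order in the defect potential. This is a serious restriction, since vacancies and monovalent adatoms are resonant scatterers that require the full $T$ matrix [4,12]. Supercell calculations can treat particular defects numerically [13], but we know of no general formula beyond the Born approximation. Substituting $T$ for the potential is not obviously correct. The $T$ matrix depends on energy, and both carriers may visit the defect before and after the phonon is emitted.

Here we derive such a formula, Eq. (5) below. It covers defects of any finite size and strength, includes trigonal warping, and holds for any ratio of $\omega_D$ to $\gamma$. We then use it to obtain the line shape, the intensity of a vacancy, and the largest D-band signal that a point defect can give.

## II. MODEL

We take an undoped sheet with nearest-neighbour hopping $t$ and set $\hbar=1$. The Hamiltonian $H_0$ has bands $\pm\xi(\mathbf k)$, with

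$$\xi^2=t^2\Big(3+2\sum_{i=1}^3\cos\mathbf k\cdot\mathbf a_i\Big),$$

where the $\mathbf a_i$ are three shortest lattice vectors that sum to zero. Let $\sigma=\pm1$ on the two sublattices. The Bloch waves are normalized per unit area, with $|v,\mathbf k\rangle=\sigma|c,\mathbf k\rangle$ and $|c,-\mathbf k\rangle=|c,\mathbf k\rangle^*$.

The defect is a matrix $V(z)$ on finitely many atoms. It consists of any Hermitian matrix, plus terms $hh^\dagger/(z-\epsilon_d)$ from attached orbitals. A vacancy is the limit of an infinite site energy. If $g$ is the restriction of $G_0=(z-H_0)^{-1}$ to these atoms, the exact Green function is

$$G=G_0+G_0TG_0,\qquad T=V(1-gV)^{-1}.\tag{1}$$

Let $\omega_1=E_L$ and $\omega_2=E_L\mp\omega$ be the photon energies, where $\omega$ is the phonon energy and the upper sign refers to Stokes scattering. Put $E=(\omega_1+\omega_2)/2$. We require $0<E<2(\sqrt2-1)t$, which is about 2.5 eV. We also assume that the defect has no strictly bound state at $0<|\epsilon|\le E'$, for some $E'$ between $E$ and $t$. Zero modes and resonances are allowed. Then

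$$\|T(z)\|\le C\,(|z|+|z|^{-1}),\qquad |\mathrm{Re}\,z|\le E'.\tag{2}$$

To see this, note that $T=(z-H_0)(G-G_0)(z-H_0)$ gives the bound for large $z$ and on the imaginary axis. At nonzero real energies $T$ is meromorphic and, by assumption, has no pole. Near zero, $g=A(z)+B(z)\ln z$ with $A$ and $B$ analytic. Each element of $T$ therefore behaves as $z^m\ln^nz$, and the bound on the imaginary axis extends to all directions. For a defect on one atom, $|T|\le1/|\mathrm{Im}\,g|$, so $C$ is independent of $V$.

We write the Raman amplitude as an electron loop, as in Refs. [8,9]. For one defect and one spin it is

$$M(\mathbf q)=\int\frac{d\epsilon}{2\pi i}\,\mathrm{Tr}\,W\big[G(\epsilon-\omega_2)\,j_2\,G(\epsilon)\,j_1\,G(\epsilon-\omega_1)+G(\epsilon+\omega_1)\,j_1\,G(\epsilon)\,j_2\,G(\epsilon+\omega_2)\big].\tag{3}$$

Each real argument $x$ stands for $x+i\gamma\,\mathrm{sgn}\,x$. The $j_i$ are the velocity operators along the two polarizations. The phonon vertex $W$ modulates the hopping and transfers momentum $-\mathbf q$. The phonons and vertices are those of the perfect sheet, and all three vertices anticommute with $\sigma$. As in Refs. [10,11], the nonresonant two-photon vertex is omitted and different defects add incoherently.

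Define the conjugate defect by $\bar V(z)=-\sigma V(-z)\sigma$. It has the same nearest-neighbour bonds as $V$ and opposite site energies, and its $T$ matrix is $\bar T(z)=-\sigma T(-z)\sigma$. Write $\mathbf q=2\mathbf k_0$, $Q_0=2\xi(\mathbf k_0)$ and $z_i=\omega_i+2i\gamma$, and let

$$b(z)=\langle c,\mathbf k_0|\,T(z)+\bar T(z)\,|c,-\mathbf k_0\rangle.\tag{4}$$

Our main result is that, as $\gamma\to0$ at fixed $E$ with $\omega/\gamma$ and $(Q_0-E)/\gamma$ bounded,

$$M(\mathbf q)=\frac{i\,w\,d_1d_2}{4\pi\sqrt{u^3\kappa}}\,F(Q_0)+O(L^3/\gamma),\qquad L=\ln(E/\gamma),\tag{5}$$

$$F(Q_0)=\int_{Q_0}^\infty\frac{dQ}{\sqrt{Q-Q_0}}\;\frac{b\big(\tfrac12(z_1+z_2-Q)\big)}{(Q-z_1)(Q-z_2)}.\tag{6}$$

Here $w=\langle c,-\mathbf k_0|W|c,\mathbf k_0\rangle$ and $d_i=\langle c,\mathbf k_0|j_i|v,\mathbf k_0\rangle$. The speed $u=|\nabla\xi|$ and the curvature $\kappa$ of the energy contour are taken at $\mathbf k_0$. Since $F$ is of order $b\gamma^{-3/2}$, the relative error is $O(\gamma^{1/2}L^3)$ when $b\neq0$. The remainder depends on the defect only through its size and the constant $C$.

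The derivation has five steps. The substitution $\epsilon\to-\epsilon$, followed by conjugation with $\sigma$, turns the second term of Eq. (3) into the first, with $V\to\bar V$ and $1\leftrightarrow2$. So we need only evaluate the first term. Inserting Eq. (1) gives contributions with one, two or three $T$ matrices; the one with none vanishes by momentum conservation. Steps (a) to (d) treat the interval $0<\epsilon<\max\omega_i$, and step (e) treats the rest.

**(a) Geometry.** Put $p=\xi(\mathbf k)$, $p'=\xi(\mathbf k-\mathbf q)$, $\theta_i=\mathbf k_0\cdot\mathbf a_i$ and $\phi_i=(\mathbf k-\mathbf k_0)\cdot\mathbf a_i$. Then

$$p^2+p'^2=t^2\Big(6+4\sum_i\cos\theta_i\cos\phi_i\Big),\qquad p^2-p'^2=-4t^2\sum_i\sin\theta_i\sin\phi_i.\tag{7}$$

Since $\xi(\mathbf k_0)\ge t(|1+e^{i\theta_i}|-1)$, our condition on $E$ makes every $\cos\theta_i$ negative. Hence $p^2+p'^2$ has a unique, nondegenerate minimum $Q_0^2/2$ at $\mathbf k_0$. It follows that $\kappa>0$, that $p$ and $p'$ are never both small, and that both are near $E/2$ only for $\mathbf k$ near $\mathbf k_0$.

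The second sum in Eq. (7) is an eigenfunction of the Laplacian in $\mathbf k$, so its Hessian is traceless wherever the sum vanishes. A critical point on this zero set is thus a nondegenerate saddle unless the Hessian is zero. That would require all $\sin\phi_i=0$, and the vanishing gradient would then make the three $|\sin\theta_i|$ equal. With negative cosines this happens only if $\mathbf k_0$ is a Dirac point, which it is not. The region $|p-p'|<\delta$ therefore has area $O(\delta|\ln\delta|)$.

Let $R(x)=1/(|x|+\gamma)$. For $0\le a,a'\le E'$ we have

$$\begin{gathered}R(x)R(x')\le R(x\pm x')\,[R(x)+R(x')],\\ \int d^2k\,R(a-p)=O(L),\qquad\int d^2k\,R(p-p')=O(L^2),\\ \int d^2k\,R(a-p)R(a'-p')=O\big(L+\max(a,a')/\gamma\big).\end{gathered}\tag{8}$$

The last estimate uses the Cauchy–Schwarz inequality and the linear vanishing of the density of states. It also holds with $p'$ replaced by $p$.

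Up to a constant, every free propagator is bounded by one of the $R_n=R(x_n)$, where

$$x_1=E-\epsilon-p,\quad x_2=\epsilon-p,\quad x_3=\epsilon-p',\quad x_4=E-\epsilon-p'.$$

By Eq. (2), a $T$ matrix is $O(R(\epsilon))$ on the middle line of the loop and $O(R(E-\epsilon))$ on an outer line.

**(b) Two or three $T$ matrices.** These cut the loop into segments that begin and end at the defect. One segment contains $W$, and the others contain only photon vertices.

A photon segment is $O(L)$. Integration along the contours $\xi=p$ leaves a $p$ integral whose weight is analytic on $0\le p<t$ and vanishes at $p=0$. A propagator of energy $x$ has its poles at $p=\pm(|x|+i\gamma)$, whatever the sign of $x$. The path can therefore leave $p=0$ at an angle $-\pi/4$ and rejoin the real axis at $E'$. On this path each propagator is $O(1/(|p|+|x|+\gamma))$. At most two of them have small $x$, so the integral is at most logarithmic.

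Suppose the middle line and just one outer line carry a $T$. The phonon segment is then bounded by $\int d^2k\,R_1R_2R_4=O(R(E-2\epsilon)/\gamma)$, or by the same expression with $p\leftrightarrow p'$. The contribution is at most of order

$$\frac L\gamma\int d\epsilon\,R(\epsilon)R(E-\epsilon)R(E-2\epsilon)=O(L^2/\gamma).$$

If both outer lines carry a $T$, the phonon segment is bounded by $\int d^2k\,R_1R_4$. The contribution is at most of order

$$L^2\int d\epsilon\,R(\epsilon)R(E-\epsilon)^2\big(L+|E-\epsilon|/\gamma\big)=O(L^3/\gamma).$$

All these terms belong to the remainder.

**(c) Reduction of the terms with one $T$ matrix.** Their propagators are bounded by

$$R_1R_2R_3R_4\quad(T\text{ on the middle line}),\qquad R_1^2R_2R_4\quad(T\text{ on an outer line}).\tag{9}$$

The other outer line differs only by $p\leftrightarrow p'$. The factor $T$ is large near one end of the $\epsilon$ interval. There, by step (a), at most two of the four propagators are large at once. The $\mathbf k$ integral is $O(1/\gamma)$, and this end contributes $O(L/\gamma)$. Elsewhere $T=O(1)$.

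Next, any three factors from either product in Eq. (9) integrate to $O(L^3/\gamma)$. They always include one of the pairs $R_1R_2$, $R_3R_4$, $R_1R_4$. The $\epsilon$ integrals of these pairs are of order $L\,R(E-2p)$, $L\,R(E-2p')$ and $L\,R(p-p')$. The third factor is at most $1/\gamma$, and Eq. (8) applies. We may thus keep only the resonant band in each propagator, and only a small fixed neighbourhood of $\epsilon=E/2$, $\mathbf k=\mathbf k_0$.

In this neighbourhood use the variables $Q=p+p'$ and $y=p-p'$, which are even and odd in $\mathbf k-\mathbf k_0$ respectively. A displacement $k_n$ normal to the contour gives $y\simeq2uk_n$. A tangential displacement $k_\tau$ gives $Q-Q_0\simeq u\kappa k_\tau^2$. The map is therefore two-to-one onto a region $Q\ge Q_m(y)$, with $Q_m=Q_0+O(y^2)$. Summing over both sheets,

$$d^2k=\big[1+O(|\mathbf k-\mathbf k_0|)\big]\frac{dp\,dQ}{\sqrt{u^3\kappa\,(Q-Q_m)}},\tag{10}$$

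where $|\mathbf k-\mathbf k_0|=O(|y|+\sqrt{Q-Q_m})$. We now replace $Q_m$ by $Q_0$ and evaluate the smooth factors at $\mathbf k_0$, keeping the full energy dependence of $T$. The resulting change of the integration weight is estimated in two regions.

For $|Q-Q_0|>|y|/2$ the change is bounded. Bounding one factor $R_1$ by $1/\gamma$ and integrating the other three over $\epsilon,p,p'$ gives $O(L^3/\gamma)$.

For $|Q-Q_0|\le|y|/2$ the modulus of the change has $Q$ integral $O(|y|)$. In this region $|2p-Q_0|\ge|y|/2$. Since $x_4-x_1=x_3-x_2=y$ and $x_1+x_2=E-2p$, Eq. (8) bounds the $\epsilon$ integral of either product by $O(R(y)^2/\gamma)$. The error is of order $\gamma^{-1}\int dy\,|y|R(y)^2=O(L/\gamma)$.

**(d) Evaluation.** Choose the neighbourhood to be a box, with the range of $p$ much wider than that of $\epsilon$, and that of $\epsilon$ much wider than that of $Q$. We close the $p$ contour and then the $\epsilon$ contour by semicircles. On these arcs the integrand is at most $O(R(E-Q))$, so they contribute $O(1/\gamma)$.

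With $T$ on the middle line and $p'=Q-p$, the two residues in the upper half of the $p$ plane give

$$\begin{aligned}&\oint\frac{dp}{(\epsilon-\omega_2+p-i\gamma)(\epsilon-p+i\gamma)(\epsilon-p'+i\gamma)(\epsilon-\omega_1+p'-i\gamma)}\\&\quad=\frac{-2\pi i}{(Q-z_1)(Q-z_2)}\left[\frac1{2\epsilon-Q+2i\gamma}+\frac1{2E-Q-2\epsilon+2i\gamma}\right].\end{aligned}\tag{11}$$

This multiplies $T(\epsilon+i\gamma)$, which is analytic in the upper half plane. Only the second fraction has a pole there. The integral $\int d\epsilon/2\pi i$ therefore gives

$$\frac{i\pi\,T\big(\tfrac12(z_1+z_2-Q)\big)}{(Q-z_1)(Q-z_2)},$$

with $T$ taken between $\langle c,\mathbf k_0|$ and $|c,-\mathbf k_0\rangle$. Anticommutation with $\sigma$ gives $\langle v,-\mathbf k_0|W|v,\mathbf k_0\rangle=-w$ and $\langle v,\mathbf k_0|j_2|c,\mathbf k_0\rangle=-d_2$. Together with time reversal it gives $\langle c,-\mathbf k_0|j_1|v,-\mathbf k_0\rangle=d_1$. The product of the vertices is $wd_1d_2$.

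With $T$ on an outer line, the factor $\epsilon-p'+i\gamma$ in Eq. (11) is replaced by $\epsilon-\omega_1+p-i\gamma$. Just one pole then lies in the lower half of the $p$ plane. Its residue is proportional to

$$\frac{T(\epsilon-\omega_1-i\gamma)}{(Q-z_1)(2\epsilon+Q-2E-2i\gamma)(2\epsilon+Q-2\omega_1-2i\gamma)}.$$

This is analytic in the lower half of the $\epsilon$ plane, so only the arc contributes.

Including the measure (10) and the factor $(2\pi)^{-2}$, and adding the conjugate term, we obtain Eqs. (5) and (6) with a finite upper limit on $Q$. The integrand is analytic for $\mathrm{Im}\,Q<0$. Turning the rest of the path vertically downward shows that extending the limit to infinity adds only $O(1)$.

**(e) The remaining energies.** For $\epsilon<0$ or $\epsilon>\max\omega_i$, all three Green functions have their arguments in the same half plane. The two paths can be turned into vertical rays. At distance $\eta$ along a ray, the integrand equals its end-point value with $\gamma$ replaced by $\gamma+\eta$. By steps (b) and (c) this is $O(L^3/(\gamma+\eta)^2)$, and by Eq. (2) it decays as $\eta^{-3}$ at large $\eta$. The rays contribute $O(L^3/\gamma)$. This completes the derivation of Eq. (5).

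We first apply the result to the position of the band. For a fixed defect, $b$ is analytic near $E/2$ and may be replaced by $b(E/2+i0)$ within the stated error. Partial fractions give

$$F(Q_0)=\frac{\pi b}{\omega_1-\omega_2}\left[\frac1{\sqrt{Q_0-z_1}}-\frac1{\sqrt{Q_0-z_2}}\right].\tag{12}$$

For weak defects, conical bands and $\gamma\ll\omega$, each term reduces to the peak amplitude found in Ref. [11]. Equation (12) shows that the same profile holds at every strength. It is unchanged in modulus by the reflection $Q_0\to2E-Q_0$. In each direction, the phonons are therefore distributed symmetrically about

$$2\xi(\mathbf q/2)=E_L\mp\omega/2,\tag{13}$$

and the defect sets only the weights of the directions. For conical bands and an isotropic phonon branch, $\omega_D$ is thus independent of the defect, and

$$\omega_{AS}-\omega_S\simeq\omega\,\frac{d\omega_D}{dE_L}.$$

With $\omega=0.167$ eV and the slope in (i), this is 6.7 cm⁻¹, as observed. The rule itself is known from perturbation theory [6,7]. The derivation above shows why it survives for strong defects.

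We turn to the intensity. Rotating the path in Eq. (6) downward gives $F=O(|Q_0-E|^{-3/2})$ in the wings. The area of the line is therefore collected in a window of width proportional to $\gamma$, where Eq. (5) holds. Write the second fraction in Eq. (6) as $\int_0^\infty d\tau\,\psi(\tau)e^{-iQ\tau}$. The $Q$ integration multiplies $\psi$ by $\sqrt{\pi/i\tau}$, and Parseval's theorem gives

$$\int dQ_0\,|F|^2=2\pi^2\int_0^\infty\frac{d\tau}{\tau}\,|\psi(\tau)|^2.\tag{14}$$

For constant $b$ we have $\psi=b\psi_0$, with $|\psi_0|=(2/\omega)e^{-2\gamma\tau}|\sin(\omega\tau/2)|$. Also $d^2q=2\,dl\,dQ_0/u$, where $l$ is arc length on the contours $\xi=E/2$ in both valleys. Hence

$$\int\frac{d^2q}{(2\pi)^2}|M|^2=\frac1{16\pi^2}\oint dl\,\frac{|w\,d_1d_2\,b|^2}{u^4\kappa\,\omega^2}\,\ln\!\Big(1+\frac{\omega^2}{16\gamma^2}\Big).\tag{15}$$

By the golden rule, the Stokes probability per incident photon and unit solid angle is Eq. (15) times $4n_d\alpha^2/c^2$. Here $n_d$ is the defect density, $\alpha$ is the fine-structure constant, and the factor 4 comes from spin.

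For $E\ll t$ the bands are cones of slope $v$. Then $u=v$, $\kappa=2v/E$ and $|w|^2=\lambda v^2$, where $\lambda$ is the coupling constant $\lambda_K$ of Ref. [14]. For unpolarized light at normal incidence, $|d_1d_2|^2$ summed over outgoing directions and polarizations is $4\pi v^4/3$. We obtain

$$I_D=\frac{64}{3}\,\alpha^2\,\frac{v^2}{c^2}\,\lambda\,\beta\,\frac{n_dv^2}{\omega^2}\,\ln\!\Big(1+\frac{\omega^2}{16\gamma^2}\Big),\qquad\beta=\Big(\frac{E}{8v^2}\Big)^2\langle|b|^2\rangle,\tag{16}$$

where the average runs over the contours. The two-phonon intensity is $I_{D^*}=\frac83\alpha^2(v/c)^2(\gamma_K/\gamma)^2$, with $\gamma_K\simeq\lambda E/8$ [8,14]. Therefore

$$\frac{I_D}{I_{D^*}}=\frac{32\,\beta\,n_dv^2}{\lambda E^2}\,\frac{\ln(1+x^2)}{x^2},\qquad x=\frac{\omega}{4\gamma}.\tag{17}$$

The defect enters through the single number $\beta$.

Consider a site energy $U$ on one atom. Its conjugate is $-U$, so

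$$|b|=\frac{A_c}{2}\left|\frac{2gU^2}{1-g^2U^2}\right|,\tag{18}$$

where $A_c$ is the cell area and $g=g(E/2+i0)$. The first-order term cancels. In this model the Born approximation thus misses the resonant D band of a site defect altogether. For a vacancy, $U\to\infty$ gives $|b|=A_c/|g|$. Now $|\mathrm{Im}\,g|=\pi\rho A_c/2$, where $\rho$ is the density of states per area and spin. At low energy $\pi\rho=E/2v^2$ and $g(\epsilon)\propto\epsilon\,[2\ln(3t/\epsilon)+i\pi]$ [15]. Hence

$$\beta_{\rm vac}=\frac14\,\frac{\pi^2}{\pi^2+4\ln^2(6t/E)}.\tag{19}$$

This varies only logarithmically with energy, whereas a short-range Born scatterer has $\beta\propto E^2$.

Unitarity stops that growth for every point defect. For a defect on one atom, $|T|$ and $|\bar T|$ are at most $1/|\mathrm{Im}\,g|$. Thus $|b|\le2/\pi\rho$ on the lattice, and $\beta\le1/4$ in the conical limit.

For an arbitrary defect, let the electron wavelength be large compared with its size. The Bloch amplitudes on its atoms are then a fixed linear function of the normalized four-component Dirac spinor $\chi_{\mathbf k}$, up to $O(E)$. By Eq. (2), the on-shell elements of $T$ are $\chi_{\mathbf k}^\dagger\mathcal T\chi_{\mathbf k'}+O(1)$, for some $4\times4$ matrix $\mathcal T$. Summing over both valleys,

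$$\int\frac{d^2k}{(2\pi)^2}\,\delta(\xi-E/2)\,\chi_{\mathbf k}\chi_{\mathbf k}^\dagger=\frac{E}{8\pi v^2}\,\mathbb 1 .$$

The scattering matrix projected on these four channels is therefore $1-iE\mathcal T/4v^2+O(E)$. Being a projection of a unitary operator, it has norm at most one. The spinors $\chi_{\mathbf k_0}$ and $\chi_{-\mathbf k_0}$ lie in different valleys and are orthogonal. Each term of Eq. (4) is consequently at most $4v^2/E+O(1)$ in modulus. Up to corrections that vanish with $E$ at fixed size and $C$,

$$\beta\le1.\tag{20}$$

The constant cannot be lowered. On one hexagon, the Dirac spinors span the four orbitals of angular momentum $\pm1$ and $\pm2$. Let $Y=+1$ on the first pair and $-1$ on the second. This is the Kekulé matrix: it anticommutes with $\sigma$ and exchanges $\chi_{\mathbf k}$ with $\chi_{-\mathbf k}$ up to a phase. Take $V\propto Y$, so that $\bar V=V$. By symmetry, the Green function on these orbitals is $c_0Y+g_s$ in the conical limit. Here $c_0$ is real, and $g_s$ is a scalar with $|\mathrm{Im}\,g_s|=E/8v^2$ in the spinor normalization. Hence $\mathcal T=(\mu Y-g_s)^{-1}$, where the real number $\mu$ is set by the strength of $V$. For $\mu=|g_s|$ the backscattering element has modulus

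$$\frac{\mu}{|\mu^2-g_s^2|}=\frac1{2|\mathrm{Im}\,g_s|}=\frac{4v^2}{E},$$

so $\beta=1$.

Equation (16) with $\beta=1$ is thus the largest D-band signal that point defects can give. It has no explicit dependence on $E_L$. Equivalently, Eq. (17) turns a measured $I_D/I_{D^*}$ into a lower limit on the density of point defects, whatever their chemical nature.

Equation (5) also covers defects whose scattering varies within the width of the line. Take an adatom on one site with a level at $\epsilon_r$ of half width $\Gamma$, where $\Gamma$ and $\epsilon_r-E/2$ are of order $\gamma$. The conjugate defect is off resonance, and up to a phase $b(z)=\Gamma/[\pi\rho(z-\epsilon_r+i\Gamma)]$. Equation (6) gives

$$|F|=\frac{2\Gamma}{\rho}\left|\sum_{i=1}^3\frac{(Q_0-z_i)^{-1/2}}{\prod_{j\ne i}(z_i-z_j)}\right|,\qquad z_3=z_1+z_2-2\epsilon_r+2i\Gamma.\tag{21}$$

A third component appears at $Q_0=2E-2\epsilon_r$, and it moves with $E_L$ twice as fast as the other two. The electron is held at the level, so the hole takes up the whole change in photon energy.

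Such a level cannot beat the intensity limit. Suppose $|b|\le b_m$ at real energies near $E/2$. By Eq. (2) and the maximum principle, as $\gamma\to0$ the same bound holds in the upper half plane on the scale of $\gamma$. The map $\psi_0\to\psi$ is then a causal filter of gain at most $b_m$. Its output before any time $s$ depends only on its input before $s$, so

$$\int_0^s|\psi|^2d\tau\le b_m^2\int_0^s|\psi_0|^2d\tau .$$

Integrating against $ds/s^2$ shows that Eq. (14) is at most its value for constant $b=b_m$.

For a comparison with experiment at $E_L=2.41$ eV, we take from Ref. [14] the values $v=0.66$ eV nm (so $t=3.1$ eV), $\lambda=0.054$, $\gamma=20$ meV, and $I_{D^*}/I_G=14.5$ for undoped sheets. Equations (17) and (19) give

$$I_D/I_{D^*}\simeq(18\ \mathrm{nm}^2)\,\beta\,n_d,\qquad\beta_{\rm vac}\simeq0.09.$$

An integrated ratio $I_D/I_G=1\%$ then requires at least about $4\times10^9$ point defects per cm², or $4\times10^{10}$ if they are vacancies. For this ratio Ni *et al.* [4] infer $3\times10^{10}$ cm⁻² from spectra of vacancies made by neon ions [16], and $10^{10}$ cm⁻² from the argon-ion calibration. Next let $E_L$ rise from 1.58 to 2.41 eV, with $\gamma\propto E_L$ and with $\omega$ and $\lambda$ fixed. The vacancy intensity falls by 10%, close to the constant cross section in (iii). With the same inputs, that of a short-range Born scatterer rises by about 70%.

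These numbers are estimates. They use the leading term and the conical limit at visible energies, where neither expansion parameter is very small, and $\lambda$ and $\gamma$ are uncertain by up to a factor of two [14]. The model leaves out interlayer coupling, lattice relaxation and electron-hole asymmetry; the last would spoil the exact cancellation in Eq. (18). Damage that is not small compared with the electron wavelength scatters in more channels, and is described by Eq. (15) but not limited by Eq. (20).

In conclusion, the resonant D-band amplitude of a defect of any strength is determined by the backscattering amplitudes of the defect and its conjugate. The position and Stokes/anti-Stokes shift of the band are insensitive to the defect, except near a sharp level. For point defects the intensity is fixed by one number between zero and one, which we have calculated for a vacancy.

## REFERENCES

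[1] A. K. Sood, R. Gupta and S. A. Asher, arXiv:cond-mat/0110402.

[2] P. H. Tan, Y. M. Deng and Q. Zhao, Phys. Rev. B **58**, 5435 (1998).

[3] L. G. Cançado, A. Jorio and M. A. Pimenta, Phys. Rev. B **76**, 064304 (2007).

[4] Z. H. Ni *et al.*, Nano Lett. **10**, 3868 (2010); arXiv:1003.0202.

[5] C. Thomsen and S. Reich, Phys. Rev. Lett. **85**, 5214 (2000).

[6] L. G. Cançado *et al.*, Phys. Rev. B **66**, 035415 (2002); P. H. Tan *et al.*, Phys. Rev. B **66**, 245410 (2002).

[7] A. C. Ferrari and D. M. Basko, Nature Nanotech. **8**, 235 (2013); arXiv:1306.5856.

[8] D. M. Basko, Phys. Rev. B **78**, 125418 (2008); arXiv:0804.3304.

[9] D. M. Basko, Phys. Rev. B **79**, 205428 (2009); arXiv:0902.4345.

[10] P. Venezuela, M. Lazzeri and F. Mauri, Phys. Rev. B **84**, 035433 (2011); arXiv:1103.4582.

[11] J. F. Rodriguez-Nieva, E. B. Barros, R. Saito and M. S. Dresselhaus, Phys. Rev. B **90**, 235410 (2014); arXiv:1411.7760.

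[12] P. M. Ostrovsky, I. V. Gornyi and A. D. Mirlin, Phys. Rev. B **74**, 235443 (2006). For the four-channel scattering matrix of a short-range defect, see D. M. Basko, Phys. Rev. B **78**, 115432 (2008).

[13] For a review, see N. T. Hung *et al.*, arXiv:2611.40026.

[14] D. M. Basko, S. Piscanec and A. C. Ferrari, Phys. Rev. B **80**, 165413 (2009); arXiv:0906.0975.

[15] T. Horiguchi, J. Math. Phys. **13**, 1411 (1972).

[16] J. H. Chen, W. G. Cullen, C. Jang, M. S. Fuhrer and E. D. Williams, Phys. Rev. Lett. **102**, 236805 (2009).
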